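\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Waff}{\widetilde{W}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\codim}{codim}

\title[Bijections for faces in all types]{Bijections for faces of the Shi,
Catalan and Linial arrangements in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{Abstract}
In 2020, Levear encoded the faces of the extended Shi and Catalan arrangements
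of type $A$ by decorated trees, and so explained bijectively a formula of
Athanasiadis. In 2025, Bernardi carried the encoding over to all strongly
transitive deformations of the braid arrangement. That class omits the Linial
arrangement, and neither result applies outside type $A$. We remove both
restrictions. For every transitive deformation of an irreducible Weyl
arrangement, we give a dimension-preserving bijection between the faces and
those cells of the affine Coxeter complex that satisfy a local condition. In
type $A$ these cells are marked trees, which gives a tree model for the Linial
faces. For the $m$-Shi arrangement of any type, we convert the cells into
marked functions $f:[r]\to[mh+1]$, where $r$ is the rank and $h$ is the Coxeter
number. We deduce formulae, valid for all root systems, for the number of
$m$-Shi and $m$-Catalan faces of each dimension.

\tableofcontents

\section{Introduction}\label{sec_intro}
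The regions of the Shi and Catalan arrangements are well understood for every
root system. The known bijections for their lower-dimensional faces are confined
to type $A$. This paper gives one construction that covers all types, and also
covers the Linial arrangement. We first fix notation. The standard facts we use
about root systems and affine Weyl groups can be found in
\cite[Chs.~V--VI]{Bou} and \cite{Hum}.

\subsection{Deformations of Weyl arrangements}\label{subsec_arr}
Let $\Phi$ be an irreducible reduced crystallographic root system of rank $r$ in
a Euclidean space $V$, with positive roots $\Phi^+$, simple roots
$\alpha_1,\dots,\alpha_r$ and highest root $\theta=\sum c_i\alpha_i$. Put
$c_0=1$ and $I=\{0,1,\dots,r\}$. For $K\subseteq I$ put $c_K=\sum_{i\in K}c_i$.
The Coxeter number is $h=c_I$. We write $[n]=\{1,\dots,n\}$.

An \emph{affine root} is a function $x\mapsto\langle\alpha,x\rangle+k$ on $V$,
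with $\alpha\in\Phi$ and $k\in\Z$. We denote it by $\alpha+k$ and call $\alpha$
its \emph{gradient}. Its zero set is its \emph{hyperplane}. The \emph{simple}
affine roots are $a_0=1-\theta$ and $a_i=\alpha_i$ for $i\in[r]$. They satisfy
$\sum_{i\in I}c_ia_i=1$. The \emph{fundamental alcove} is the simplex
\[
\Delta=\{x\in V\mid a_i(x)>0\text{ for all }i\in I\}.
\]
An affine root is \emph{positive} or \emph{negative} according to its sign on
$\Delta$. Each hyperplane belongs to exactly one positive affine root, and we
identify the two. An \emph{arrangement} is thus a finite set $\A$ of positive
affine roots. We write $\N$ for the set of positive affine roots not in $\A$.

\begin{definition}\label{def_transitive}
An arrangement $\A$ is \emph{transitive} if, whenever $\beta,\gamma\in\N$ and
$\beta+\gamma$ is an affine root, we have $\beta+\gamma\in\N$.
\end{definition}

For integers $a\geq-1$ and $b\geq0$, the \emph{truncated affine arrangement}
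$\A^{[-a,b]}$ consists of the hyperplanes
\[
\langle\alpha,x\rangle=k,\qquad\alpha\in\Phi^+,\quad -a\leq k\leq b .
\]
For $m\ge1$, the intervals $[-m+1,m]$, $[-m,m]$ and $[1,m]$ give the
\emph{$m$-Shi}, \emph{$m$-Catalan} and \emph{$m$-Linial} arrangements. The
\emph{Linial arrangement} is $\A^{[1,1]}$.

Every $\A^{[-a,b]}$ is transitive. Indeed, $\N$ consists of the $\alpha+k$ with
$k>a$ and the $-\alpha+k$ with $k>b$, where $\alpha\in\Phi^+$. If a sum of two
of these is an affine root, then its gradient has the same sign as the gradient
of one summand, and its constant term is at least the constant term of that
summand. So the sum lies in $\N$.

In type $A_{n-1}$ we take $V=\R^n/\R(1,\dots,1)$. The affine roots are the
functions $x_i-x_j+k$ with $i\neq j$, and such a root is positive when $k>0$,
or when $k=0$ and $i<j$. Here Definition~\ref{def_transitive} is Bernardi's
notion of transitivity \cite{Ber18}. An arrangement of this type is
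\emph{strongly transitive} if it stays transitive under every permutation of the
coordinates \cite{Ber25}.

\subsection{Faces}\label{subsec_faces}
Two points of $V$ lie in the same \emph{face} of $\A$ if every $\beta\in\A$ has
the same sign ($+$, $0$ or $-$) at both. Faces are convex and are open in their
affine spans. Those of codimension $0$ are the \emph{regions}. Using the finite
field method, Athanasiadis proved the following (see also \cite{Ehr}).

\begin{theorem}[\cite{Ath96a,Ath96b}]\label{thm_ath}
The number of faces of codimension $k$ of the $m$-Shi arrangement of type
$A_{n-1}$ is
\begin{equation}\label{eq_ath}
\binom nk\sum_{i=0}^k(-1)^i\binom ki\bigl(m(n-i)+1\bigr)^{n-1}.
\end{equation}
\end{theorem}

Levear \cite{Lev} gave bijections from the $m$-Catalan and $m$-Shi faces of type
$A$ to decorated trees, and from the Shi trees to a set of marked functions
counted by \eqref{eq_ath}. He asked for a similar description of the Linial
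faces. Bernardi \cite{Ber25} extended the tree bijections to all strongly
transitive arrangements. This is the most general result on the question that we
know of, and, as noted there, the Linial arrangement is not strongly transitive.
Later work in type $A$ studies the levels of faces \cite{CFLW}, and uses Catalan
faces to count regions \cite{GL}. For combinatorial descriptions of regions in
other types, including Linial regions, see \cite{DM,Oh}.

\subsection{Main results}\label{subsec_main}
Our main result, Theorem~\ref{thm_cells}, is a bijection for the faces of every
transitive arrangement, for every $\Phi$. Each face contains exactly one
\emph{reduced} cell of the affine Coxeter complex, and being reduced is tested
one facet at a time. We draw two consequences.

First, in type $A$ the reduced cells are encoded by Bernardi's marked trees. So
his trees index the faces of all transitive arrangements, and not only the
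strongly transitive ones (Theorem~\ref{thm_trees}). This answers Levear's
question about a combinatorial model for the Linial faces.

Second, the $m$-Shi faces of every type are in bijection with marked functions
(Theorem~\ref{thm_functions}). As a result, the number of $m$-Shi faces of
codimension $k$ is
\begin{equation}\label{eq_shi}
\sum_{\substack{S\subseteq I\\|S|=k}}\ \sum_{K\subseteq S}(-1)^{|K|}
\bigl(m(h-c_K)+1\bigr)^r .
\end{equation}
In type $A_{n-1}$ every $c_i$ equals $1$, and \eqref{eq_shi} becomes
\eqref{eq_ath}. Corollary~\ref{cor_cat} is a companion formula for the
$m$-Catalan faces. We know of no earlier face formulae for these arrangements
that hold for all root systems.

Several ideas come from earlier work. Choosing a representative of a region by
local moves is the method of \cite{Ber18}. It was applied to faces in
\cite{Lev}, and \cite{Ber25} treats faces one flat at a time. Minimal alcoves of
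Shi regions, and the simplex formed by their inverses, are due to Shi
\cite{Shi}; for extensions see \cite{Ath05,Som,Thi,DFHM}. Chapelier-Laget and
Hohlweg \cite{CH} related the walls of a Shi region to the descents of its
minimal alcove, and Theorem~\ref{thm_ideal} is close in spirit to their work.
The new ingredients are Lemmas~\ref{lem_sign} and~\ref{lem_corner}. They show
that transitivity alone orients the local moves inside every flat and makes them
confluent.

\section{Bijections from faces to trees and cells}\label{sec_statements}
This section states the bijections, beginning with the most concrete one. The
proofs are in Sections~\ref{sec_proof} and~\ref{sec_special}.

\subsection{Result for the Linial arrangement and for type $A$}
Let $\A$ be an arrangement of type $A_{n-1}$, and choose $m\geq1$ such that $\A$
is contained in the $m$-Catalan arrangement.

We use rooted plane trees in which each vertex is either a \emph{leaf} or a
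\emph{node} with $m+1$ children. The children have \emph{ranks} $0,\dots,m$ from
left to right, and the rank of an edge is the rank of its child. There are $n$
nodes, labeled bijectively by $[n]$. The \emph{drift} $d(i)$ of a node $i$ is
the sum of the ranks of the edges between the root and $i$. A \emph{cadet edge}
joins a node to the rightmost of its children that are nodes. The \emph{reading
order} lists a node first, and then its subtrees from right to left.

The next two definitions are taken from \cite{Ber25}.

\begin{definition}
A \emph{marked tree} is a tree as above with a set of \emph{marked} cadet edges,
such that on each marked edge of rank $0$ the parent is smaller than the child.
Its \emph{blocks} are the classes of nodes joined by paths of marked edges.
\end{definition}

Contracting the marked edges of rank $0$, and drawing the other marked edges
dashed, gives the decorated trees of \cite{Lev}.

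\begin{definition}
Two nodes $i\neq j$ are \emph{linked} if the hyperplane $x_i-x_j=d(i)-d(j)$ is
in $\A$. A marked tree is \emph{admissible} for $\A$ if the following hold.
\begin{enumerate}
\item[(T1)] The links within each block form a connected graph on that block.
\item[(T2)] For each unmarked cadet edge, with parent $j$ and child $i$, either
the edge has rank $0$ and $i<j$, or some node in the block of $i$ is linked to
some node in the block of $j$.
\end{enumerate}
\end{definition}

Each block is an interval of the reading order. List the blocks of a marked tree
$T$ in that order as $B_1,\dots,B_k$. Let $\Theta_\A(T)$ be the face of $\A$
containing the point with coordinates
\[
x_i=d(i)+b/k\qquad\text{for }i\in B_b .
\]

\begin{theorem}\label{thm_trees}
If $\A$ is a transitive arrangement of type $A_{n-1}$, then $\Theta_\A$ is a
bijection from the admissible marked trees to the faces of $\A$. The codimension
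of $\Theta_\A(T)$ is the number of marked edges of $T$.
\end{theorem}

\begin{example}
For the Linial arrangement the trees are binary, and nodes $i<j$ are linked
exactly when $d(i)=d(j)+1$. Let $T$ have root $3$ with right child $1$, and let
$2$ be the left child of $1$. Mark only the edge from $3$ to $1$. The block
$\{1,3\}$ satisfies (T1). The edge from $1$ to $2$ satisfies (T2), because $2$
is linked to $3$. The associated point is $(3/2,\,2,\,1/2)$, so $\Theta_\A(T)$
is the face
\[
x_1-x_3=1,\qquad x_2-x_3>1,\qquad x_1-x_2<1 .
\]
For $n=3$ there are $7$, $9$ and $3$ admissible trees with $0$, $1$ and $2$
marked edges. These are the face numbers of three generic lines in a plane.
\end{example}

\subsection{Result for an arbitrary root system}\label{subsec_cells}
The hyperplanes of all the affine roots divide $V$ into relatively open
simplices, called \emph{cells}. The cells of dimension $r$ are the
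\emph{alcoves}. A \emph{facet} of a cell $\sigma$ is a cell of dimension
$\dim\sigma-1$ in its closure. For a facet $\tau$ of $\sigma$, let
\[
R(\sigma,\tau)=\{\text{affine roots that vanish on $\tau$ and are positive on
$\sigma$}\}.
\]
The hyperplanes of these roots are those that contain $\tau$ but not $\sigma$.

\begin{definition}
Let $\A$ be an arrangement, and let $\tau$ be a facet of a cell $\sigma$.
\begin{enumerate}
\item The cell $\sigma$ is \emph{spanned} if its affine span is an intersection
of hyperplanes of $\A$. The empty intersection is $V$.
\item The facet $\tau$ is \emph{free} if no root in $R(\sigma,\tau)$ has its
hyperplane in $\A$.
\item The facet $\tau$ is \emph{descending} if $R(\sigma,\tau)\subseteq-\N$.
That is, $\tau$ is free and every root in $R(\sigma,\tau)$ is negative.
\item The cell $\sigma$ is \emph{reduced} if it is spanned and has no descending
facet.
\end{enumerate}
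\end{definition}

Let $\Psi_\A(\sigma)$ denote the face of $\A$ that contains $\sigma$.

\begin{theorem}\label{thm_cells}
For every $\Phi$ and every transitive arrangement $\A$, the map $\Psi_\A$ is a
dimension-preserving bijection from the reduced cells to the faces of $\A$.
\end{theorem}

The proof also gives the inverse. Start from any cell of full dimension in the
face, and cross descending facets, in any order, until none remains.

\begin{remark}
The hypothesis cannot be omitted. In type $A_2$, let $\A$ consist of the single
hyperplane $x_1=x_3$. The region $x_1<x_3$ contains two reduced alcoves. They
are the alcoves with a vertex at the origin on which $x_2<x_1<x_3$ and
$x_1<x_3<x_2$, respectively.
\end{remark}

\subsection{Result for the $m$-Shi and $m$-Catalan arrangements}
For these arrangements the reduced cells have a simpler description. Let $W$ be
the Weyl group and $Q^\vee$ the coroot lattice. The affine Weyl group
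$\Waff=W\ltimes Q^\vee$ acts simply transitively on the alcoves. It permutes the
affine roots by $(w\beta)(x)=\beta(w^{-1}x)$. Put
\[
\Des(w)=\{i\in I\mid wa_i\text{ is negative}\}.
\]
This is a proper subset of $I$, because $\sum c_i\,wa_i=1$.

For $J\subsetneq I$, let $\Delta_J$ be the cell on which $a_j=0$ for $j\in J$
and $a_i>0$ for $i\notin J$. Let $W_J$ be the finite group generated by the
reflections in the $a_j$ with $j\in J$. Every cell has the form $w\Delta_J$, for
a unique $J$ and a unique coset $wW_J$. Choosing the longest element of the
coset, we see that every cell is uniquely of the form
\begin{equation}\label{eq_normal}
w\Delta_J\quad\text{with}\quad J\subseteq\Des(w).
\end{equation}
Its codimension is $|J|$.

Write $\gamma\leq\beta$ if $\beta-\gamma$ is a nonnegative combination of
$a_0,\dots,a_r$. Every positive affine root is such a combination. An
arrangement $\A$ is an \emph{ideal} if, for every $\beta\in\A$, it contains all
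positive affine roots $\gamma\leq\beta$. Ideals are clearly transitive.

Fix, for the rest of the paper, a point $p\in\Delta$. Since
$0<\langle\alpha,p\rangle<1$ for $\alpha\in\Phi^+$, we have
\begin{equation}\label{eq_ideals}
\begin{aligned}
\A^{[-m+1,m]}&=\{\beta\text{ positive}\mid\beta(p)<m\},\\
\A^{[-m,m]}&=\{\beta\text{ positive}\mid\beta(0)\leq m\}.
\end{aligned}
\end{equation}
Both are ideals, because every $a_i$ is nonnegative at $p$ and at $0$.

\begin{theorem}\label{thm_ideal}
Let $\A$ be an ideal, and let
\[
L_\A=\{w\in\Waff\mid-wa_i\in\A\text{ for all }i\in\Des(w)\}.
\]
Then $(w,J)\mapsto\Psi_\A(w\Delta_J)$ is a bijection from the pairs with
$w\in L_\A$ and $J\subseteq\Des(w)$ to the faces of $\A$. The face corresponding
to $(w,J)$ has codimension $|J|$.
\end{theorem}

\section{Proof that $\Psi_\A$ is a bijection}\label{sec_proof}
We prove Theorem~\ref{thm_cells} in three parts: the grading by dimension,
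surjectivity, and injectivity. Transitivity is needed only for the last part.

\subsection{Grading by dimension}\label{subsec_dim}
Let $F$ be a face of $\A$, with affine span $X$. Then $X$ is the intersection of
the hyperplanes of $\A$ that contain $F$. A hyperplane of $\A$ that meets $F$
contains $F$. So, for any cell $\sigma\subseteq F$, the hyperplanes of $\A$
containing $\sigma$ also intersect in $X$. Hence $\sigma$ is spanned if and only
if $\dim\sigma=\dim F$. In particular, $\Psi_\A$ preserves the dimension of
reduced cells.

\subsection{Proof that $\Psi_\A$ is surjective}
Let $\sigma$ be a spanned cell with affine span $X$, and let $\tau$ be a facet
of $\sigma$. The restrictions to $X$ of the roots in $R(\sigma,\tau)$ are
positive multiples of one nonconstant affine function. There is exactly one
other cell $\sigma'$ with span $X$ that has $\tau$ as a facet. The roots in
$\pm R(\sigma,\tau)$ have opposite signs on $\sigma$ and $\sigma'$, and every
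other root has the same sign on both. Consequently
$R(\sigma',\tau)=-R(\sigma,\tau)$, and if $\tau$ is free then $\sigma$ and
$\sigma'$ lie in the same face of $\A$.

When $\tau$ is descending we write $\sigma\to\sigma'$, and call this a
\emph{move}. Only finitely many positive affine roots are negative on a given
cell. A move strictly decreases their number, since the roots in
$-R(\sigma,\tau)$ are then the only positive roots that change sign. So there is
no infinite sequence of moves.

Every face $F$ contains a cell of dimension $\dim F$, and this cell is spanned.
Applying moves for as long as possible leads to a reduced cell in $F$. Thus
$\Psi_\A$ is surjective.

\subsection{Proof that $\Psi_\A$ is injective}
Assume now that $\A$ is transitive. Throughout, $\sigma$ is a spanned cell with
affine span $X$, and $\pi$ is the orthogonal projection of $V$ onto $X$. Let $G$
be the group generated by the reflections $s_\gamma$ in the hyperplanes
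$\gamma\in\A$ that contain $X$. It is a subgroup of $\Waff$ that fixes a point,
so it is finite. Because $\sigma$ is spanned, the fixed set of $G$ is exactly
$X$.

For affine functions, $\langle\beta,\gamma\rangle$ denotes the inner product of
the gradients. We use two standard facts \cite[Ch.~VI, \S1.3]{Bou}. They pass
from $\Phi$ to affine roots because the constant term of an affine root may be
any integer.
\begin{enumerate}
\item[(F1)] If $\beta,\gamma$ are affine roots with distinct gradients and
$\langle\beta,\gamma\rangle>0$, then $\beta-\gamma$ is an affine root.
\item[(F2)] If $\beta,\gamma$ are affine roots with nonproportional gradients,
then $s_\gamma\beta=\beta+e\gamma$ for an integer $e$, and $\beta+t\gamma$ is an
affine root for every integer $t$ between $0$ and $e$.
\end{enumerate}

\begin{lemma}\label{lem_average}
For every facet $\tau$ of $\sigma$, the group $G$ permutes $R(\sigma,\tau)$. For
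every affine function $\beta$,
\[
\beta\circ\pi=\frac1{|G|}\sum_{g\in G}g\beta .
\]
\end{lemma}

\begin{proof}
The first claim holds because $g\beta$ and $\beta$ agree on $X$. For the second,
let $x\in V$. The centroid of the orbit $Gx$ is fixed by $G$, so it lies in $X$.
Each $g\in G$ is an isometry fixing $X$ pointwise, so $\pi(gx)=\pi(x)$.
Therefore the centroid equals $\pi(x)$. Now evaluate $\beta$ at the centroid.
\end{proof}

The next lemma shows that every free facet can be crossed by a move in one
direction or the other.

\begin{lemma}\label{lem_sign}
Let $\tau$ be a free facet of $\sigma$. For each $\beta\in R(\sigma,\tau)$, the
numbers $\beta(p)$ and $\beta(\pi(p))$ have the same sign. In particular, the
roots in $R(\sigma,\tau)$ are either all positive or all negative.
\end{lemma}

\begin{proof}
Let $\gamma\in\A$ vanish on $X$. Suppose that $\eta$ and $\eta+\gamma$ both lie
in $R(\sigma,\tau)$. We claim that they are both positive or both negative. If
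not, then $\eta$ is negative and $\eta+\gamma$ is positive, because $\gamma$ is
positive. Since $\tau$ is free, both $-\eta$ and $\eta+\gamma$ lie in $\N$.
Their sum is $\gamma\in\A$, which contradicts transitivity.

Now let $\beta\in R(\sigma,\tau)$. Its gradient is not proportional to that of
$\gamma$, since $\beta$ is not constant on $X$. By (F2), $\beta$ is joined to
$s_\gamma\beta$ by a string of affine roots in which consecutive terms differ by
$\gamma$. All terms agree with $\beta$ on $X$, so all lie in $R(\sigma,\tau)$.
By the claim, $\beta$ and $s_\gamma\beta$ have the same sign at $p$.

The reflections $s_\gamma$ generate $G$, so all the roots $g\beta$ with $g\in G$
have the same sign at $p$. By Lemma~\ref{lem_average}, $\beta(\pi(p))$ has this
sign too. The last statement follows because $\pi(p)\in X$ and the roots in
$R(\sigma,\tau)$ are positive multiples of one another on $X$.
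\end{proof}

\begin{lemma}\label{lem_corner}
Suppose that $\tau_1\neq\tau_2$ are descending facets of $\sigma$. Then
$\dim\sigma\geq2$. Moreover, if $\rho$ is the common facet of $\tau_1$ and
$\tau_2$, then every affine root that vanishes on $\rho$ and is positive on
$\sigma$ lies in $-\N$.
\end{lemma}

\begin{proof}
For $i=1,2$ put $R_i=R(\sigma,\tau_i)$, choose $\gamma_i\in R_i$, and put
$f_i=\gamma_i\circ\pi$. By Lemma~\ref{lem_sign}, both $\gamma_1$ and $\gamma_2$
are negative at $\pi(p)$. If $\sigma$ were a segment, then $\gamma_1$ and
$\gamma_2$ would be negative on disjoint half-lines of $X$. So
$\dim\sigma\geq2$.

Let $\beta$ vanish on $\rho$ and be positive on $\sigma$. There are finitely
many such roots. We fix $x\in\sigma$ and argue by induction on $\beta(x)$.

Inside $X$, the affine span of $\rho$ is defined by $f_1=f_2=0$. Hence
\[
\beta\circ\pi=sf_1+tf_2
\]
for some $s,t\in\R$. On $\tau_1$ we have $f_1=0$, $f_2>0$ and $\beta\geq0$, so
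$t\geq0$. Likewise $s\geq0$. If $t=0$ then $\beta\in R_1$, and if $s=0$ then
$\beta\in R_2$. In both cases $\beta\in-\N$. Assume from now on that $s,t>0$.

The gradient of $\beta\circ\pi$ is an orthogonal projection of the gradient of
$\beta$, and it is nonzero. Therefore
\[
s\langle\beta,f_1\rangle+t\langle\beta,f_2\rangle
=\langle\beta,\beta\circ\pi\rangle>0 .
\]
By symmetry we may assume $\langle\beta,f_1\rangle>0$. By
Lemma~\ref{lem_average}, $f_1$ is an average of elements of $R_1$. So some
$\gamma\in R_1$ has $\langle\beta,\gamma\rangle>0$.

On $\tau_1$ we have $\beta>0$ and $\gamma=0$, so $\beta\neq\gamma$. As both
vanish on $\rho$, their gradients are distinct. By (F1), $\beta-\gamma$ is an
affine root. It vanishes on $\rho$ and is positive on $\tau_1$. An affine root
has constant sign on each cell, and $\tau_1$ lies in the closure of $\sigma$, so
$\beta-\gamma$ is positive on $\sigma$. Since $(\beta-\gamma)(x)<\beta(x)$,
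induction gives $\gamma-\beta\in\N$. Also $-\gamma\in\N$, because $\tau_1$ is
descending. By transitivity, $-\beta=(\gamma-\beta)+(-\gamma)$ lies in $\N$.
\end{proof}

\begin{corollary}\label{cor_diamond}
If $\sigma\to\sigma_1$ and $\sigma\to\sigma_2$, then some cell can be reached by
sequences of moves from both $\sigma_1$ and $\sigma_2$.
\end{corollary}

\begin{proof}
We may assume that the two moves cross distinct facets $\tau_1,\tau_2$. Let
$\rho$ be as in Lemma~\ref{lem_corner}. The hyperplanes that contain $\rho$ but
not $X$ meet $X$ in finitely many hyperplanes $Y_1,\dots,Y_\ell$ of $X$. These
all contain the span of $\rho$, which has codimension $2$ in $X$. So the cells
with span $X$ that have $\rho$ in their closure form a cycle of length $2\ell$,
in which consecutive cells share a facet lying in some $Y_j$.

Let $\sigma^*$ be the cell opposite $\sigma$ on this cycle. There are two paths
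from $\sigma$ to $\sigma^*$ along the cycle, one through $\sigma_1$ and one
through $\sigma_2$. Each crosses every $Y_j$ exactly once.

Consider a step of either path, leaving a cell $\sigma'$ through a facet
$\tau'\subseteq Y_j$. Every root in $R(\sigma',\tau')$ vanishes on $\rho$. It is
also positive on $\sigma$, because $Y_j$ has not been crossed before. By
Lemma~\ref{lem_corner} it lies in $-\N$. So every step is a move.
\end{proof}

We now apply Newman's lemma \cite{New}. It concerns a relation $\to$ that has no
infinite chain and has the property in Corollary~\ref{cor_diamond}. It states
that each class of the equivalence relation generated by $\to$ contains exactly
one element from which no arrow leaves. It therefore suffices to show that any
two spanned cells in the same face $F$ are equivalent.

The face $F$ is convex and open in its span $X$. Join the two cells by a segment
that avoids all cells of codimension at least $2$ in $X$. The segment stays in
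$F$ and passes through finitely many spanned cells, consecutive ones sharing a
facet $\tau\subseteq F$. A hyperplane of $\A$ containing $\tau$ contains $F$, so
$\tau$ is free. By Lemma~\ref{lem_sign}, $\tau$ is descending for one of its two
neighboring cells. Hence consecutive cells are related by a move.

So $F$ contains exactly one reduced cell, and Theorem~\ref{thm_cells} is
proved.\qed

\section{Proofs for trees and for ideals}\label{sec_special}
Theorems~\ref{thm_trees} and~\ref{thm_ideal} follow from
Theorem~\ref{thm_cells} once the reduced cells are identified.

\subsection{Proof that $\Theta_\A$ is a bijection}
We describe cells and marked trees by the same data. Consider an ordering
$i_1,\dots,i_n$ of $[n]$ and a function $d:[n]\to\Z_{\geq0}$ with $d(i_1)=0$.
Call $t\in[n-1]$ an \emph{ascent} if
\[
(d(i_t),i_t)<(d(i_{t+1}),i_{t+1})
\]
in lexicographic order. A \emph{code} consists of such an ordering and function,
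together with a set of \emph{marked} ascents. Cutting the ordering at every
unmarked $t\in[n-1]$ divides it into \emph{blocks} $B_1,\dots,B_k$. A code is
\emph{$m$-bounded} if $d(i_{t+1})\leq d(i_t)+m$ for all $t$.

\subsubsection*{Cells are codes}
Given a point $x$, normalize it so that $\min_ix_i=0$, and put
$d(i)=\lfloor x_i\rfloor$. Sort $[n]$ lexicographically by the triples
$(x_i-d(i),\,d(i),\,i)$. Mark $t$ when $x_{i_t}$ and $x_{i_{t+1}}$ have the same
fractional part. The result is a code, and it depends only on the signs of the
affine roots at $x$. The points with a given code form the nonempty set
\begin{equation}\label{eq_cell}
\sigma=\{x\mid x_i=d(i)+y_b\text{ for }i\in B_b,
\text{ where }y_1<\dots<y_k<y_1+1\}.
\end{equation}
Every affine root has constant sign on this set. So \eqref{eq_cell} is a
bijection from codes to cells. The codimension of $\sigma$ is $n-k$, the number
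of marks.

\subsubsection*{Marked trees are $m$-bounded codes}
Given a tree, take its reading order and its drifts. Suppose that the first $t$
nodes have been placed. The positions available for the next node are the $m+1$
children of $i_t$, and the left siblings of the vertices on the path from the
root to $i_t$. The left siblings have drifts $0,\dots,d(i_t)-1$, and the
children have drifts $d(i_t),\dots,d(i_t)+m$. Each value occurs exactly once.

By induction on $t$, trees correspond bijectively to $m$-bounded codes without
marks. The cadet edges are the pairs $\{i_t,i_{t+1}\}$ with
$d(i_{t+1})\geq d(i_t)$, and such an edge has rank $d(i_{t+1})-d(i_t)$. So the
edges that may be marked are exactly the ascents. Thus marked trees correspond
to $m$-bounded codes, with the same blocks. The point that defines
$\Theta_\A(T)$ lies in the cell \eqref{eq_cell}.

Links and condition (T1) make sense for any code. Condition (T2) becomes:
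\begin{enumerate}
\item[(T2$'$)] at each unmarked ascent, there is a link between the two adjacent
blocks.
\end{enumerate}
A code satisfying (T1) and (T2$'$) is automatically $m$-bounded. Indeed, suppose
that $d(i_{t+1})>d(i_t)+m$. The function $d$ weakly increases along each block,
and the values of $d$ at linked elements differ by at most $m$. So (T1) fails if
$t$ is marked, and (T2$'$) fails if $t$ is unmarked.

\subsubsection*{Reduced cells are admissible trees}
It remains to show that the cell \eqref{eq_cell} is reduced if and only if its
code satisfies (T1) and (T2$'$).

The hyperplanes containing $\sigma$ are $x_i-x_j=d(i)-d(j)$ with $i,j$ in the
same block. Those that lie in $\A$ correspond to links. They intersect in the
span of $\sigma$ exactly when each block is connected. So $\sigma$ is spanned if
and only if (T1) holds. Assume that it does.

If $k=1$, then $\sigma$ has no facets and (T2$'$) is vacuous. If $k\geq2$, the
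facets are $\tau_b$, given by $y_b=y_{b+1}$ for $1\le b<k$, and $\tau_k$, given
by $y_k=y_1+1$. For $j\in B_k$, the set $R(\sigma,\tau_k)$ contains the positive
root $x_{i_1}-x_j+d(j)+1$. So $\tau_k$ is never descending. For $b<k$,
\[
R(\sigma,\tau_b)=\{x_i-x_j-d(i)+d(j)\mid i\in B_{b+1},\ j\in B_b\}.
\]
Thus $\tau_b$ is free exactly when there is no link between $B_b$ and $B_{b+1}$.
In that case, by Lemma~\ref{lem_sign}, we can decide whether $\tau_b$ is
descending from the sign of any one of these roots. Take $j=i_t$ to be the last
element of $B_b$, and $i=i_{t+1}$. This root is negative exactly when $t$ is an
ascent. So $\sigma$ has no descending facet if and only if (T2$'$) holds.
Theorem~\ref{thm_trees} follows.\qed

\subsection{Proof of the result for ideals}
Let $\A$ be an ideal, and let $\sigma=w\Delta_J$ with $J\subseteq\Des(w)$. By
\eqref{eq_normal} and Theorem~\ref{thm_cells}, it suffices to show that $\sigma$
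is reduced if and only if $w\in L_\A$.

Put $b_i=wa_i$. Every affine root is an integer combination of
$b_0,\dots,b_r$ whose nonzero coefficients have the same sign. It vanishes on
$w\Delta_K$ exactly when it involves only the $b_i$ with $i\in K$. The facets of
$\sigma$ are the cells $\tau_i=w\Delta_{J\cup\{i\}}$, where $i\notin J$ and
$J\cup\{i\}\neq I$.

Suppose that $w\in L_\A$. The roots $-b_j$ with $j\in J$ lie in $\A$ and define
the span of $\sigma$, so $\sigma$ is spanned. Each $R(\sigma,\tau_i)$ contains
$b_i$, which is either positive or in $-\A$. So no facet is descending.

Conversely, suppose that $\sigma$ is reduced, and let $i\in\Des(w)$. We must
show that $-b_i\in\A$.

\textbf{Case A:} $i\in J$. Each $\gamma\in\A$ that vanishes on $\sigma$ is a
nonnegative integer combination of the positive roots $-b_j$ with $j\in J$.
Since $\sigma$ is spanned, these $\gamma$ span a space of dimension $|J|$. So
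one of them has a nonzero coefficient on $-b_i$. For this one,
$-b_i\leq\gamma$, and therefore $-b_i\in\A$.

\textbf{Case B:} $i\notin J$. Then $J\cup\{i\}\subseteq\Des(w)\neq I$, so
$\tau_i$ is a facet. Each $\beta\in R(\sigma,\tau_i)$ has the form
$n_ib_i+\sum_{j\in J}n_jb_j$ with $n_i\geq1$ and $n_j\geq0$. Hence $-\beta$ is a
positive root with $-b_i\leq-\beta$. Since $\tau_i$ is not descending, one of
these $-\beta$ lies in $\A$. Therefore $-b_i\in\A$.

This proves Theorem~\ref{thm_ideal}.\qed

\section{Bijection from $m$-Shi faces to marked functions}\label{sec_functions}
\subsection{Result for the $m$-Shi arrangement}
Divide $[mh]$ into consecutive intervals $\Omega_0,\dots,\Omega_r$ with
$|\Omega_i|=mc_i$. For a function $f:[r]\to[mh+1]$, put
\[
\delta(f)=\{i\in I\mid f\text{ takes a value in }\Omega_i\}.
\]
A \emph{marked function} is a pair $(f,S)$ with $S\subseteq\delta(f)$. In type
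$A_{n-1}$ there are $n$ intervals of length $m$, and these are the marked
functions of \cite{Lev}.

\begin{theorem}\label{thm_functions}
For every $\Phi$ and all $m\geq1$ and $k\geq0$, the construction below is a
bijection from the $m$-Shi faces of codimension $k$ to the marked functions
$(f,S)$ with $|S|=k$.
\end{theorem}

\subsection{From faces to marked alcoves}
For an alcove $C$, put $\delta(C)=\{i\in I\mid a_i<0\text{ on }C\}$. For
$D\subseteq I$, put
\[
\Sigma_D=\{x\in V\mid a_i(x)>-m\text{ for }i\in D,
\text{ and }a_i(x)>0\text{ for }i\notin D\}.
\]
Let $\A$ be the $m$-Shi arrangement. By \eqref{eq_ideals}, $w\in L_\A$ if and
only if $(wa_i)(p)>-m$ for every $i$. Now $(wa_i)(p)=a_i(w^{-1}p)$, and the
affine roots $a_i$ and $a_i+m$ have constant sign on the alcove
$C=w^{-1}\Delta$. So $w\in L_\A$ if and only if $C\subseteq\Sigma_I$, and
$\Des(w)=\delta(C)$.

By Theorem~\ref{thm_ideal}, the faces of codimension $k$ now correspond to the
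pairs $(C,S)$, where $C\subseteq\Sigma_I$ is an alcove, $S\subseteq\delta(C)$
and $|S|=k$. It remains to construct a bijection $\varphi$ from the alcoves in
$\Sigma_I$ to the functions $[r]\to[mh+1]$ that preserves $\delta$. We then send
$(C,S)$ to $(\varphi(C),S)$.

\subsection{From the alcoves of a simplex to functions}
Fix $D\subseteq I$ and put $q=mc_D+1$. Let $\mathcal X_D$ be the set of alcoves
$C\subseteq\Sigma_I$ with $\delta(C)\subseteq D$. These are the alcoves in
$\Sigma_D$. Let $\mathcal Y_D$ be the set of functions with
$\delta(f)\subseteq D$. These are the functions with values in the $q$-element
set
\[
\{mh+1\}\cup\bigcup_{i\in D}\Omega_i=\{e_0<e_1<\dots<e_{q-1}\}.
\]

Let $\mu\in V$ be the coweight with $\langle\alpha_i,\mu\rangle=m$ for
$i\in D\setminus\{0\}$, and $\langle\alpha_i,\mu\rangle=0$ for the other
$i\in[r]$. Translation by $\mu$ permutes the alcoves. For $C\in\mathcal X_D$,
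write
\[
C+\mu=u(\lambda+\Delta),\qquad u\in W,\quad
\lambda=\sum_{j=1}^r\lambda_j\alpha_j^\vee\in Q^\vee .
\]
The pair $(u,\lambda)$ is unique. Define $\psi_D(C)\in\mathcal Y_D$ to be the
function $j\mapsto e_{\lambda_j\bmod q}$. This use of the finite torus
$Q^\vee/qQ^\vee$ is standard; compare \cite{Hai,Som,Thi}.

\begin{lemma}\label{lem_torus}
The map $\psi_D:\mathcal X_D\to\mathcal Y_D$ is a bijection.
\end{lemma}

\begin{proof}
Put $y=x+\mu$. The inequalities that define $\Sigma_D$ become
$\langle\alpha_i,y\rangle>0$ for $i\in[r]$, and $\langle\theta,y\rangle<q$. So
$\Sigma_D+\mu=q\Delta$.

The simplex $q\Delta$ is the fundamental alcove of the affine reflection group
$\Waff_q=W\ltimes qQ^\vee$, which is a subgroup of $\Waff$. Hence each
$\Waff_q$-orbit of our alcoves has exactly one member inside $q\Delta$. Two
alcoves $u(\lambda+\Delta)$ and $u'(\lambda'+\Delta)$ lie in the same
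$\Waff_q$-orbit exactly when $\lambda-\lambda'\in qQ^\vee$. So $C\mapsto\lambda$
induces a bijection from $\mathcal X_D$ to $Q^\vee/qQ^\vee$. Finally, the simple
coroots form a basis of $Q^\vee$.
\end{proof}

\subsection{Combining the maps $\psi_D$}
We build $\varphi$ from the maps $\psi_D$ by Gordon's complementary bijection
principle \cite{Gor}. We include the short argument.

The construction is by induction on $|D|$. Suppose that for each
$E\subsetneq D$, the map $\varphi$ is already a bijection from the alcoves with
$\delta=E$ to the functions with $\delta=E$. Given an alcove $C$ with
$\delta(C)=D$, put $f_1=\psi_D(C)$. As long as $\delta(f_t)\neq D$, put
\[
f_{t+1}=\psi_D\bigl(\varphi^{-1}(f_t)\bigr).
\]
The partially defined map $\psi_D\circ\varphi^{-1}$ is injective, and $f_1$ is
not in its image. So the $f_t$ are distinct. Since $\mathcal Y_D$ is finite, we
reach some $f_t$ with $\delta(f_t)=D$. Define $\varphi(C)=f_t$.

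The same procedure, with $\psi_D^{-1}$ and $\varphi$ in place of $\psi_D$ and
$\varphi^{-1}$, applies to any function with $\delta=D$. The two procedures
traverse the same alternating sequences of alcoves and functions in opposite
directions, so they are mutually inverse. This completes the induction and the
proof of Theorem~\ref{thm_functions}.\qed

\section{Enumerative corollaries}\label{sec_enum}
\subsection{$m$-Shi counting formula}

\begin{corollary}\label{cor_shi}
For every $\Phi$ and $m\geq1$, the number of $m$-Shi faces of codimension $k$ is
given by \eqref{eq_shi}. Equivalently,
\[
\sum_Ft^{\codim F}=\sum_{f:[r]\to[mh+1]}(1+t)^{|\delta(f)|},
\]
where $F$ runs over the $m$-Shi faces.
\end{corollary}

\begin{proof}
The displayed identity restates Theorem~\ref{thm_functions}. For $K\subseteq I$,
there are $(m(h-c_K)+1)^r$ functions that avoid every $\Omega_i$ with $i\in K$.
By inclusion--exclusion, the inner sum in \eqref{eq_shi} counts the functions
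with $S\subseteq\delta(f)$.
\end{proof}

The face numbers depend only on $m$ and the multiset of the $c_i$. In
particular, they are the same in types $B_r$ and $C_r$. Some values for $m=1$
follow.
\begin{center}
\begin{tabular}{c|c|rrrrr}
$\Phi$&$\{c_i\}$&$k=0$&$k=1$&$k=2$&$k=3$&$k=4$\\\hline
$B_2$&$1,1,2$&25&34&10&&\\
$G_2$&$1,2,3$&49&70&22&&\\
$B_3,\,C_3$&$1,1,2,2$&343&690&420&72&\\
$F_4$&$1,2,2,3,4$&28561&76226&70802&26112&2976
\end{tabular}
\end{center}

\begin{remark}
The case $k=r$ is especially simple. If $|S|=r$, then $f$ takes exactly one
value in each $\Omega_i$ with $i\in S$. So the number of vertices of the $m$-Shi
arrangement is
\[
r!\,m^r\sum_{i\in I}\ \prod_{j\in I\setminus\{i\}}c_j .
\]
In type $A_{n-1}$ this is the known value $n!\,m^{n-1}$.
\end{remark}

\subsection{$m$-Catalan counting formula}
Let $P^\vee$ be the coweight lattice. We write $[z]$ for the coefficient of
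$z^1$ in a formal Laurent series.

\begin{corollary}\label{cor_cat}
For every $\Phi$ and $m\geq1$, the faces $F$ of the $m$-Catalan arrangement
satisfy
\[
\sum_Ft^{\codim F}=\frac{|W|}{|P^\vee/Q^\vee|}\sum_{K\subsetneq I}
\frac{t^{|K|}}{|W_K|}\ [z]\prod_{i\in I\setminus K}
\frac{(1+t)z^{-mc_i}-t}{1-z^{c_i}} .
\]
\end{corollary}

\begin{proof}
We count the pairs $(w,J)$ of Theorem~\ref{thm_ideal} according to the point
$\lambda=w^{-1}(0)\in Q^\vee$. By \eqref{eq_ideals}, $w\in L_\A$ if and only if
$a_i(\lambda)\geq-m$ for all $i$. For fixed $\lambda$, the alcove
$C=w^{-1}\Delta$ runs over the $|W|$ alcoves with vertex $\lambda$. The
condition on $J$ is that $a_j<0$ on $C$ for all $j\in J$.

If $a_j(\lambda)\neq0$, then $a_j$ has the sign of $a_j(\lambda)$ on all these
alcoves. So $J$ is the union of a subset of $\{i\mid a_i(\lambda)<0\}$ and a
subset $K$ of $Z(\lambda)=\{i\mid a_i(\lambda)=0\}$. The group $W_K$ fixes
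$\lambda$ and acts freely on the alcoves with vertex $\lambda$. Exactly one
alcove in each orbit lies in the chamber where $a_j<0$ for all $j\in K$. Writing
$\nu(\lambda)$ for the number of $i$ with $a_i(\lambda)<0$, we obtain
\begin{equation}\label{eq_cat}
\sum_Ft^{\codim F}=
\sum_{\substack{\lambda\in Q^\vee\\a_i(\lambda)\geq-m\ \text{for all }i}}
(1+t)^{\nu(\lambda)}\sum_{K\subseteq Z(\lambda)}\frac{|W|}{|W_K|}\,t^{|K|}.
\end{equation}

Each coset of $Q^\vee$ in $P^\vee$ is the image of $Q^\vee$ under an element of
$W\ltimes P^\vee$ that stabilizes $\Delta$ \cite[Ch.~VI, \S2.3]{Bou}. Such an
element permutes $a_0,\dots,a_r$ and conjugates the groups $W_K$ accordingly. It
therefore preserves both the inequalities and the summand in \eqref{eq_cat}. So
we may sum over $P^\vee$ instead, and divide by $|P^\vee/Q^\vee|$.

The coordinates $y_i=a_i(\lambda)$ identify $P^\vee$ with the set of
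$y\in\Z^I$ satisfying $\sum c_iy_i=1$. Exchange the two sums, and record
$\sum c_iy_i$ by the exponent of $z$. For fixed $K$, the coordinates indexed by
$K$ vanish. Each other coordinate contributes the factor
\[
(1+t)\sum_{y=-m}^{-1}z^{c_iy}+\sum_{y\geq0}z^{c_iy}
=\frac{(1+t)z^{-mc_i}-t}{1-z^{c_i}} .\qedhere
\]
\end{proof}

For $m=1$ the formula gives $30+42t+13t^2$ in type $A_2$, in agreement with
\cite{Lev}. In type $B_2$ it gives $48+68t+21t^2$.

\section{Conclusions and questions}\label{sec_questions}
We close with three matters that these results leave open.

\subsection{A direct code for the Shi faces}
The maps $\Psi_\A$, $\Theta_\A$ and $\psi_D$ are given by direct rules, but
$\varphi$ is defined recursively. In type $A$, Levear reaches the marked
functions directly, through Pr\"ufer sequences \cite{Lev}. Is there an equally
direct $\delta$-preserving code for the alcoves of $\Sigma_I$ in the other
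types?

\subsection{Counting the Linial faces}
Theorem~\ref{thm_trees} gives a combinatorial model for the Linial faces, but we
have not derived a closed formula from it. Conditions (T1) and (T2) compare
labels across several consecutive drifts, so the usual decomposition at the root
does not immediately give a functional equation.

\subsection{Other hyperplane arrangements}
Transitivity still excludes some natural examples. For $n\geq4$, the Ish
arrangement contains $x_1-x_4=3$, but contains neither $x_1-x_2=2$ nor
$x_2-x_4=1$. For such arrangements $\Psi_\A$ remains surjective and preserves
dimension. It would be useful to have a rule that selects one reduced cell in
each face.

\end{document}
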